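\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Brownian Ring Polymers with Hydrodynamic Interactions]
{Brownian Ring Polymers with Hydrodynamic Interactions: Continuum Limit, Knot Conservation, and Crossing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

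\begin{abstract}
We study the Brownian dynamics of a closed, extensible, semiflexible chain of $N$ beads in three dimensions. The beads are coupled by the Rotne--Prager--Yamakawa mobility at a fixed hydrodynamic radius, and there is no excluded-volume force. We prove that the equilibrium dynamics converges, as $N\to\infty$, to a reversible diffusion on closed curves with an explicit Dirichlet form. Although every finite chain passes through itself, the limiting curve almost surely never does, and its ergodic components are exactly the knot types. We further prove that the first self-intersection of the $N$-bead chain occurs at a time of order $\log N$. The proofs rest on the coercivity of the mobility under the arc-chord condition and on a borderline capacity estimate for self-contact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a closed elastic chain in thermal motion in a three-dimensional Stokes fluid. In the standard bead model, the fluid enters only through a pairwise mobility, and nothing forbids one strand from passing through another. We ask whether this model has a limit when the discretization is refined, and whether strands still cross in that limit. The limit exists, and in it the hydrodynamic interaction alone preserves the topology of the chain.

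\subsection{Problem formulation}

Let $\T=\R/\mathbb Z$, with distance $d(s,s')$, and let $s_j=j/N$. A chain $x=(x_j)_{j\in\mathbb Z/N\mathbb Z}$ in $\R^3$ has rescaled bonds $v_j=N(x_{j+1}-x_j)$ and energy
\begin{equation}\label{eq:energy}
H_N(x)=\frac N2\sum_j|v_{j+1}-v_j|^2+U_N(x),\qquad U_N(x)=\frac1N\sum_jW(v_j).
\end{equation}
This discretizes the bending and stretching energy $\int_\T\frac12|X''|^2+W(X')$ of an immersed fiber \cite{Peskin}. We assume that $W\in C^\infty(\R^3\setminus\{0\})$ and that
\begin{equation}\label{eq:W}
W(v)\ge c_0|v|^{-q}-C_0\qquad\text{for some }c_0,C_0>0\text{ and }q>2.
\end{equation}
An example is $W(v)=k(|v|^2-|v|^{-2})^2$ with any stiffness $k>0$. Condition \eqref{eq:W} resists the collapse of a single bond. The energy contains no interaction between distant parts of the chain.

Fix a hydrodynamic radius $a>0$, and take the viscosity and the temperature equal to one. With $\hat y=y/|y|$, the Rotne--Prager--Yamakawa (RPY) tensor \cite{RP,Yamakawa} is
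\begin{equation}\label{eq:RPY}
R(y)=\begin{cases}
\dfrac1{6\pi a}\Bigl[\Bigl(1-\dfrac{9|y|}{32a}\Bigr)\Id+\dfrac{3|y|}{32a}\,\hat y\otimes\hat y\Bigr],&|y|\le2a,\\[2ex]
\dfrac1{8\pi|y|}\Bigl[\Bigl(1+\dfrac{2a^2}{3|y|^2}\Bigr)\Id+\Bigl(1-\dfrac{2a^2}{|y|^2}\Bigr)\hat y\otimes\hat y\Bigr],&|y|>2a.
\end{cases}
\end{equation}
Brownian dynamics with hydrodynamic interactions \cite{EM} is the system
\begin{equation}\label{eq:sde}
dx=-M(x)\nabla H_N(x)\,dt+\sqrt{2M(x)}\,dB,\qquad M(x)_{ij}=R(x_i-x_j).
\end{equation}
It is translation invariant, so we subtract the center of mass and regard the solution $x^N_t$ as a process in $V_N=\{x:\sum_jx_j=0\}$. We always start it from the Gibbs measure $\mu_N\propto e^{-H_N}dx$ on $V_N$.

We attach two curves to a chain, both passing through $x_j$ at $s_j$. The first is the polygon $p_x$, which is affine on each $[s_j,s_{j+1}]$. The second is the $C^1$ interpolant
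\begin{equation}\label{eq:iota}
(\iota_Nx)\Bigl(s_j+\frac tN\Bigr)=x_j+\frac1N\bigl[tv_j+(t^3-t^2)(v_{j+1}-v_j)\bigr],\qquad0\le t\le1.
\end{equation}
The first crossing time is
\[
\tau_N=\inf\{t\ge0:\ p_{x^N_t}\text{ is not injective}\}.
\]

\subsection{Related work}

Line integrals of the RPY tensor at a fixed radius are an established model for the mobility of slender fibers. Maxian, Sprinkle and Donev \cite{MSD} combine this mobility with thermal fluctuations and raise the question of a continuum limit. They note that it is difficult to decide whether a fluctuating chain converges under refinement, and they work with a fully discrete model. In the subsequent work \cite{MD}, a steric potential is added to stop fibers from crossing. We settle the convergence question for the extensible rings \eqref{eq:energy} in equilibrium. Exactly inextensible chains, which are the main concern of \cite{MSD}, are not covered here.

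Topology is preserved automatically when a curve is carried by a spatially smooth flow. Atzberger, Kramer and Peskin \cite{AKP} use this fact to simulate polymer knots with the stochastic immersed boundary method, and Dorogovtsev \cite{Dor} builds a stationary random knot from a stochastic flow. This argument is unavailable for \eqref{eq:RPY}. Since $R(0)-R(y)$ is of order $|y|$, a Gaussian velocity field with covariance $R$ is only H\"older continuous of exponent below $1/2$. For isotropic incompressible fields of this roughness, Le Jan and Raimond \cite{LJR} showed that trajectories split and there is no flow of maps. In the absence of hydrodynamic interactions and bending, the analogue of \eqref{eq:sde} is Funaki's random string \cite{Funaki}, whose double points were studied by Mueller and Tribe \cite{MT}.

For deterministic immersed curves, self-contact is usually controlled by the arc-chord constant. See Mori, Rodenberg and Spirn \cite{MRS} for closed strings, and Zhou \cite{Zhou} for planar open filaments, where finite-time breakdown requires this constant to vanish. As in those works, we estimate the mobility by splitting its kernel into a straight-line part and a weakly singular divided-difference remainder.

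On the probabilistic side, we use the convergence of forms due to Mosco \cite{Mosco}, with varying measures as in \cite{KS,Kol}, and the martingale decomposition of Lyons and Zheng \cite{LZ}. Weak derivatives along lines and their approximation by conditional expectations follow \cite{AR,RZ}. The difficulty specific to our problem is that the mobility depends on the curve and degenerates at self-contact. Identifying the limit therefore requires showing that contact has zero capacity. We know of no earlier convergence or non-crossing theorem for \eqref{eq:sde}.

\subsection{Main results}

Write $\norm X_\beta=[X']_{C^{0,\beta}(\T)}$ and fix $\alpha$ with $\max\{1/3,1/q\}<\alpha<1/2$. Let $E$ be the closure under $\norm\cdot_\alpha$ of the $\R^3$-valued trigonometric polynomials with mean zero. Let $\gamma$ be the Gaussian measure on $E$ under which $X'$ is a standard Brownian bridge minus its mean. The continuum Gibbs measure is
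\[
\mu=\rho\,\gamma,\qquad\rho=Z^{-1}e^{-U},\qquad U(X)=\int_\T W(X')\,ds.
\]
The arc-chord constant and the open set of embedded curves are
\[
|X|_*=\inf_{s\ne s'}\frac{|X(s)-X(s')|}{d(s,s')},\qquad\mc O=\{X\in E:|X|_*>0\}.
\]
A \emph{knot type} is a connected component of $\mc O$. These components correspond to the isotopy classes of oriented tame knots.

For an $\R^3$-valued measure $g$ on $\T$, set
\[
Q_X(g)=\iint R(X(s)-X(s')):g(ds)\otimes g(ds').
\]
A \emph{cylinder function} is $F(X)=f(\langle\phi_1,X\rangle,\dots,\langle\phi_n,X\rangle)$, where $f\in C_b^\infty(\R^n)$ and the $\phi_i$ are mean-zero trigonometric polynomials. For such $F$ we put $DF=\sum_i(\partial_if)\phi_i$ and
\begin{equation}\label{eq:form}
\mc E(F)=\int_EQ_X(DF(X))\,\mu(dX).
\end{equation}

\begin{theorem}[Continuum limit]\label{thm:limit}
The form \eqref{eq:form} is closable in $L^2(\mu)$, and its closure is a Dirichlet form. Let $(T_t)$ be its semigroup. As $N\to\infty$, the processes $\iota_Nx^N$ converge in law in $C([0,\infty);E)$ to the stationary Markov process $(X_t)$ with marginal $\mu$ and transition semigroup $(T_t)$.
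\end{theorem}

No subsequence, counterterm or change of time is needed. For each fixed $N$, the process $x^N$ is a locally elliptic diffusion on a connected set, so it visits every knot that an $N$-gon can form. The limit behaves differently.

\begin{theorem}[Conservation of the knot type]\label{thm:knots}
Almost surely,
\[
\inf_{0\le t\le T}|X_t|_*>0\qquad\text{for every }T<\infty.
\]
In particular, the knot type of $X_t$ is constant. Every knot type $\mc K$ has $\mu(\mc K)>0$, and for every $F\in L^2(\mu)$,
\begin{equation}\label{eq:ergodic}
T_tF\longrightarrow\sum_{\mc K}\frac{\one_{\mc K}}{\mu(\mc K)}\int_{\mc K}F\,d\mu\quad\text{in }L^2(\mu)\text{ as }t\to\infty.
\end{equation}
\end{theorem}

Thus the limits $N\to\infty$ and $t\to\infty$ do not commute. The next theorem identifies the time scale on which the finite chain first crosses itself.

\begin{theorem}[Crossing time]\label{thm:crossing}
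The ratio $\tau_N/\log N$ is asymptotically tight in $(0,\infty)$. More precisely:
\begin{enumerate}
\item \emph{No early crossing.} There is $C$, depending only on $a$ and $W$, such that
\[
\PP(\tau_N\le T)\le C\Bigl(N^{-1/2}+\frac T{\log N}\Bigr),\qquad N\ge3,\quad T\ge0.
\]
\item \emph{Crossing on the logarithmic scale.} One has
\[
\lim_{t\to\infty}\limsup_{N\to\infty}\PP(\tau_N>t\log N)=0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The following heuristic is not used in the proofs. By \eqref{eq:RPY}, the gap $z$ between two strands has diffusivity proportional to $z$, and its equilibrium density is roughly constant near zero. The gap therefore resembles the diffusion generated by $\partial_z(z\partial_z)$. This is a squared Bessel process of dimension two, which only just avoids zero. A polygon resolves this degeneracy only down to $z\approx1/N$.
\end{remark}

\subsection{Organization of the paper}

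Section~\ref{sec:prelim} couples the Gibbs measures and records the basic properties of \eqref{eq:sde}. Section~\ref{sec:mobility} treats the mobility along a curve. Section~\ref{sec:contact} estimates near-contacts, first in equilibrium and then along trajectories. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}, and Theorems~\ref{thm:knots} and~\ref{thm:crossing} in Section~\ref{sec:topology}. Two deterministic estimates are deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

This section places all chains on one Gaussian space and describes the discrete Dirichlet forms. Constants may depend on $a$, $W$ and fixed exponents, but never on $N$.

\subsection{Coupling of the Gibbs measures}

Let $b_1,b_2,\dots$ be the real trigonometric basis of mean-zero curves, ordered by frequency and orthonormal for $\int|X''|^2$. Under $\gamma$, the coefficients in $X=\sum_i\xi_i(X)b_i$ are independent standard Gaussians. The measure $\gamma$ has full support in $E$, and $\norm X_\beta$ has all moments for $\beta<1/2$.

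Let $\pi_NX\in V_N$ be the chain with bonds $v_j=X'(s_j)-N^{-1}\sum_iX'(s_i)$. Under $\gamma$, the differences $v_{j+1}-v_j$ are the increments of a Brownian bridge. The law of $\pi_NX$ is therefore
\[
\gamma_N\propto e^{-(x,x)_N/2}\,dx,\qquad(x,x)_N=N\sum_j|v_{j+1}-v_j|^2.
\]
Consequently, $\mu_N$ is the image of $\rho_N\gamma$ under $\pi_N$, where $\rho_N=Z_N^{-1}e^{-U_N\circ\pi_N}$.

Set $J_N=\iota_N\pi_N$ and $\norm x_\beta=\max_{i\ne j}|v_i-v_j|/d(s_i,s_j)^\beta$. The curve $\iota_Nx$ has mean zero, and its derivative on $[s_j,s_{j+1}]$ is $v_j+(3t^2-2t)(v_{j+1}-v_j)$. Hence, for $0<\beta<1$,
\begin{equation}\label{eq:interp}
\begin{gathered}
\max_j|v_j|\le\norm x_\beta\le\norm{\iota_Nx}_\beta\le C\norm x_\beta,\qquad\norm{\pi_NX}_\beta\le\norm X_\beta,\\
\norm{\iota_Nx-p_x}_{W^{1,\infty}}\le CN^{-\beta}\norm x_\beta,\qquad\norm{J_NX-X}_{C^1}\le CN^{-\beta}\norm X_\beta.
\end{gathered}
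\end{equation}
By interpolation, $J_NX\to X$ in $E$ for $\gamma$-almost every $X$.

Write $m(X)=\min|X'|$ and $m(x)=\min_j|v_j|$. For both curves and chains, define
\[
K_\beta=1+\norm\cdot_\beta+m^{-1},\qquad K=K_\alpha,\qquad\ell(K)=\tfrac12(2K^2)^{-1/\alpha}.
\]
Over a parameter distance $2\ell(K)$, the tangent or the bond changes by at most $1/(2K)\le m/2$. Therefore
\begin{equation}\label{eq:local}
|Y(s)-Y(s')|\ge\frac{d(s,s')}{2K}\qquad\text{if }d(s,s')\le\ell(K).
\end{equation}
This holds for $Y=X$ with $K=K(X)$, and for $Y=p_x$ with $K=K(x)$ provided that $1/N\le\ell(K)$.

\begin{lemma}[Gibbs weights]\label{lem:gibbs}
One has $m(X)>0$ for $\gamma$-almost every $X$, so that $\mu$ and $\gamma$ are equivalent. The densities $\rho_N$ and $\rho$ are uniformly bounded. On each set $\{K\le\lambda\}$, $\rho$ is bounded below and $\rho_N\to\rho$ uniformly. Moreover, for $1/q<\beta<1/2$ and $r>0$ there are $C,r'$ such that
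\begin{equation}\label{eq:weight}
K_\beta(x)^re^{-U_N(x)}\le C(1+\norm x_\beta)^{r'},\qquad K_\beta(X)^re^{-U(X)}\le C(1+\norm X_\beta)^{r'}.
\end{equation}
In particular, all moments of $K_\beta$ under $\mu_N$ and $\mu$ are bounded uniformly in $N$.
\end{lemma}

\begin{proof}
Each $X'(s)$ is a centered Gaussian vector with covariance $\Id/12$. Thus $\eps^{-1/\alpha}|\{s:|X'(s)|\le\eps\}|$ has expectation $O(\eps^{3-1/\alpha})=o(1)$. If $X'$ has a zero, this quantity is bounded below as $\eps\to0$. Fatou's lemma gives the first claim.

On $\{K\le\lambda\}$, the tangent takes values in a compact subset of $\R^3\setminus\{0\}$. So $U$ is bounded there and $U_N\circ\pi_N\to U$ uniformly. Since $W\ge-C_0$, dominated convergence gives $Z_N\to Z>0$. This proves the statements about the densities.

Finally, $|v_j|\le2m$ for a fraction at least $(m/\norm x_\beta)^{1/\beta}$ of the indices. By \eqref{eq:W},
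\[
m^{-(q-1/\beta)}\le C(U_N+C_0)\norm x_\beta^{1/\beta}.
\]
Here $q>1/\beta$, and $(U_N+C_0)^ke^{-U_N}$ is bounded for every $k$. This gives \eqref{eq:weight} for chains. The proof for curves is the same.
\end{proof}

\subsection{The discrete dynamics}

We extend functions on $V_N$ by translation invariance and define
\begin{equation}\label{eq:discrete}
D_NF=\sum_j\nabla_jF\,\delta_{s_j},\qquad\Gamma_N(F)=\nabla F\cdot M\nabla F=Q_{\iota_Nx}(D_NF),\qquad\mc E_N(F)=\int\Gamma_N(F)\,d\mu_N.
\end{equation}
The measure $D_NF$ has total mass zero.

Let $\Omega_N\subset V_N$ be the set of chains with distinct beads. The tensor $R$ is bounded, Lipschitz and divergence free, and $M$ is positive definite on $\Omega_N$ \cite{RP,WMZS}. Hence \eqref{eq:sde} has a unique solution until it leaves $\Omega_N$, and its generator is $e^{H_N}\operatorname{div}(e^{-H_N}M\nabla\,\cdot)$. This solution is the $\mu_N$-symmetric diffusion associated with the closure of $(\mc E_N,C_c^\infty(\Omega_N))$.

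The complement of $\Omega_N$ is a finite union of subspaces of codimension three. Also, $M$ is bounded and $\mu_N\le C\gamma_N$. Cutting off near these subspaces and near infinity shows that every Lipschitz function belongs to the domain of the closure. In particular, the constant $1$ does, with zero energy. The process is therefore conservative and stationary \cite[Section~1.6]{FOT}.

For $F$ in the domain, the Lyons--Zheng decomposition \cite[Theorem~5.7.1]{FOT} reads
\[
F(x^N_t)-F(x^N_0)=\tfrac12\mc M_t-\tfrac12(\widehat{\mc M}_T-\widehat{\mc M}_{T-t}),\qquad0\le t\le T.
\]
Here $\mc M$ is a continuous martingale with bracket $2\int_0^t\Gamma_N(F)(x^N_r)\,dr$, and $\widehat{\mc M}$ is the same functional of the time-reversed path. The Burkholder--Davis--Gundy inequality and stationarity give, for $p\ge2$,
\begin{equation}\label{eq:LZ}
\E\sup_{t\le T}|F(x^N_t)-F(x^N_0)|^p\le C_pT^{p/2}\int\Gamma_N(F)^{p/2}\,d\mu_N.
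\end{equation}

\section{The mobility operator}\label{sec:mobility}

This section shows that, on embedded curves, $Q_X$ is equivalent to a fixed Sobolev norm. Let $\dot H^1$ be $H^1(\T;\R^3)$ modulo constants, with norm $\norm{h'}_{L^2}$. Its dual $H^{-1}$ consists of the distributions $g=-G'$ with $G\in L^2$ of mean zero, and $\norm g_{-1}=\norm G_{L^2}$. It contains all measures of total mass zero. The open sets
\[
\mc O_\lambda=\{X\in E:\norm X_\alpha<\lambda,\ |X|_*>1/\lambda\}
\]
increase to $\mc O$, and $K$ is bounded on each of them.

\begin{proposition}[Coercivity and continuity]\label{prop:mobility}
For $X\in\mc O_\lambda$, the form $Q_X$ extends continuously to $H^{-1}$, and
\begin{equation}\label{eq:coercive}
C_\lambda^{-1}\norm g_{-1}^2\le Q_X(g)\le C_\lambda\norm g_{-1}^2.
\end{equation}
Let $A_X:H^{-1}\to\dot H^1$ be the symmetric operator with $Q_X(g)=\langle g,A_Xg\rangle$. If $X_n,X\in\mc O_\lambda$ and $X_n\to X$ in $C^1$, then $A_{X_n}\to A_X$ strongly.
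\end{proposition}

We first compare $R$ with the homogeneous kernel
\[
S(y)=\frac{|y|}{64\pi a^2}(3\Id-\hat y\otimes\hat y),
\]
which equals $R(0)-R(y)$ for $|y|\le2a$. Let $Q^0_X$ be defined like $Q_X$, with $-S$ in place of $R$.

\begin{lemma}\label{lem:compare}
Let $X$ be a continuous closed curve of diameter at most $D$, and let $g$ be a measure of total mass zero. Then
\begin{equation}\label{eq:compare}
0\le Q_X(g)\le2Q^0_X(g)\le4\Bigl(1+\frac D{2a}\Bigr)^2Q_X(g).
\end{equation}
For every divergence-free $u\in H^2(\R^3;\R^3)$,
\begin{equation}\label{eq:duality}
|\langle g,u\circ X\rangle|^2\le C\norm{\nabla^2u}_{L^2}^2\,Q^0_X(g).
\end{equation}
\end{lemma}

\begin{proof}
Write $P_\omega=\Id-\omega\otimes\omega$. The tensor $R$ is the Stokeslet averaged twice over the sphere of radius $a$ \cite{WMZS}, so its Fourier symbol is $P_{\hat k}\sin^2(a|k|)/(a^2|k|^4)$. We invert in polar coordinates, using $\int_\R e^{irt}r^{-2}\sin^2(ar)\,dr=\frac\pi2(2a-|t|)_+$. With $c=(32\pi^2a^2)^{-1}$, this gives the first of the identities
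\[
R(y)=c\int_{\mathbb S^2}P_\omega\,(2a-|y\cdot\omega|)_+\,d\omega,\qquad S(y)=c\int_{\mathbb S^2}P_\omega\,|y\cdot\omega|\,d\omega.
\]
The second follows from the first by homogeneity.

Let $\nu$ be the image of $g$ under $X$, and set $G_\omega(t)=P_\omega\,\nu\{y:y\cdot\omega\le t\}$. This function vanishes outside an interval of length $D$. The two identities give
\[
Q_X(g)=c\int_{\mathbb S^2}\norm{G_\omega-G_\omega(\cdot-2a)}_{L^2(\R)}^2\,d\omega,\qquad Q^0_X(g)=2c\int_{\mathbb S^2}\norm{G_\omega}_{L^2(\R)}^2\,d\omega.
\]
On that interval, $G_\omega$ is a telescoping sum of at most $1+D/(2a)$ translates of $G_\omega-G_\omega(\cdot-2a)$. This proves \eqref{eq:compare}.

By Plancherel's theorem in $t$, $Q^0_X(g)$ is a constant multiple of $\int_{\R^3}|P_{\hat k}\hat\nu(k)|^2|k|^{-4}\,dk$. Since $P_{\hat k}\hat u=\hat u$, the Cauchy--Schwarz inequality gives \eqref{eq:duality}.
\end{proof}

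The next two lemmas supply the upper and lower bounds. Neither requires the whole curve to be embedded.

\begin{lemma}\label{lem:upper}
For $0<\beta<1$ there are $C,r$ such that $Q^0_X(g)\le CK_\beta(X)^r\norm g_{-1}^2$ for all smooth $g$ of mean zero.
\end{lemma}

\begin{lemma}[Divergence-free extension]\label{lem:extension}
Let $K(X)\le\lambda$ and $h\in H^1(\T;\R^3)$. Suppose that
\begin{equation}\label{eq:separation}
|X(s)-X(s')|\ge d(s,s')/\lambda\qquad\text{for }s\in\operatorname{supp}h,\ s'\in\T.
\end{equation}
Then there is a divergence-free $u\in H^2(\R^3;\R^3)$ with $u\circ X=h$ and $\norm u_{H^2}\le C_\lambda\norm h_{H^1}$.
\end{lemma}

Both are proved in Appendix~\ref{app}.

\begin{proof}[Proof of Proposition~\ref{prop:mobility}]
The upper bound follows from Lemmas~\ref{lem:compare} and~\ref{lem:upper}. Mollification shows that the extension to $H^{-1}$ agrees with the original definition on measures. For the lower bound, extend a mean-zero $h\in H^1$ by Lemma~\ref{lem:extension}. Then \eqref{eq:duality} and \eqref{eq:compare} give $|\langle g,h\rangle|^2\le C_\lambda\norm{h'}_{L^2}^2Q_X(g)$.

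For smooth $g$,
\[
(A_Xg)'(s)=\int_\T DR(X(s)-X(s'))[X'(s)]\,g(s')\,ds'.
\]
The derivative $DR$ is bounded, and it is continuous away from the origin. Since $X$ is injective, dominated convergence gives $A_{X_n}g\to A_Xg$ in $\dot H^1$. The uniform upper bound extends this convergence to every $g\in H^{-1}$.
\end{proof}

\section{Estimates near self-contact}\label{sec:contact}

This section bounds the probability that two strands approach each other. For a closed curve $Y$, define the gap at parameter distance $\delta$ by
\[
\Delta_\delta(Y)=\min_{d(s,s')\ge\delta}|Y(s)-Y(s')|.
\]
For a chain, set $\Delta_\delta(x)=\Delta_\delta(p_x)$. Throughout, $0<\delta\le\delta_0$, where $\delta_0$ is small and depends only on $\alpha$.

\subsection{Equilibrium estimates}

Under $\gamma_N$, the vector $p_x(s)-p_x(s')$ is a centered Gaussian with covariance $\sigma^2\Id$, where
\begin{equation}\label{eq:variance}
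\sigma\ge\frac{d(s,s')}{4\pi}\qquad\text{for }N\ge50.
\end{equation}
To see this, let $\bar s$ be the midpoint of the shorter arc from $s$ to $s'$, and write $d=d(s,s')$. The chain with bonds $v_j=\cos(2\pi(s_j-\bar s))e_1$ has $(x,x)_N\le4\pi^2$. Its chord has length at least $\sin(\pi d)/\pi-2\pi d/N\ge d/2$.

\begin{lemma}[Small gaps]\label{lem:gap}
One has
\[
\int_{\{\Delta_\delta<\eps\}}K\,d\mu_N\le C\eps\quad\text{for }\frac1N\le\eps\le\delta^2,\qquad\mu(\Delta_\delta<\eps)\le C\eps\quad\text{for }0<\eps\le\delta^2,
\]
with $C$ independent of $\delta$. In particular, $\mu(\mc O)=\gamma(\mc O)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gibbs}, the set $\{K>\eps^{-\alpha/4}\}$ contributes $O(\eps)$. On its complement, the smallness of $\delta_0$ gives
\[
\ell(K)\ge c\eps^{1/2}\ge4\eps\ge1/N,\qquad\delta/(2K)\ge\eps.
\]
Suppose that $\Delta_\delta(x)<\eps$. By \eqref{eq:local}, a minimizing pair has parameter distance greater than $\ell(K)$. Since $p_x$ is $K$-Lipschitz, moving each parameter by at most $\eps/K$ keeps the chord below $3\eps$ and the parameter distance above $\ell(K)/2$. Hence, for a fixed $r$,
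\[
K\le CK^r\eps^{-2}\iint d(s,s')^3\,\one_{\{|p_x(s)-p_x(s')|\le3\eps\}}\,ds\,ds'.
\]
In view of \eqref{eq:weight} and \eqref{eq:variance}, it remains to show that
\begin{equation}\label{eq:smallball}
\int(1+\norm x_\alpha)^{r'}\one_{\{|p_x(s)-p_x(s')|\le3\eps\}}\,d\gamma_N\le C(\eps/\sigma)^3.
\end{equation}

Let $\zeta=(p_x(s)-p_x(s'))/\sigma$, a standard Gaussian vector. Write $x=\sum_{l=1}^3\zeta_ly^l+x^\perp$, where $x^\perp$ is independent of $\zeta$ and the deterministic chains $y^l$ satisfy $(y^l,y^l)_N=1$. Then $\norm{y^l}_\alpha\le1$, so the moments of $\norm{x^\perp}_\alpha$ are uniformly bounded. Since $(1+|\zeta|)^{r'}e^{-|\zeta|^2/2}$ is bounded, \eqref{eq:smallball} follows.

The estimate for $\mu$ follows by Fatou's lemma, because $\rho_N\to\rho$ and $\Delta_\delta(\pi_NX)\to\Delta_\delta(X)$ almost everywhere. Thus almost every $X$ is injective. By Lemma~\ref{lem:gibbs} it is also immersed, so it lies in $\mc O$.
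\end{proof}

We use the logarithmic cutoff
\[
\varphi_\delta(r)=\min\Bigl\{1,\frac{\log_+(\delta^2/r)}{\log(\delta^{-2})}\Bigr\},
\]
which equals $1$ for $r\le\delta^4$ and $0$ for $r\ge\delta^2$.

\begin{lemma}[Capacity of small gaps]\label{lem:capacity}
If $N\ge\delta^{-4}$, then $\mc E_N(\varphi_\delta(\Delta_\delta))\le C/|\log\delta|$.
\end{lemma}

\begin{proof}
The function $\Delta_\delta$ is Lipschitz on $V_N$. Consider a point where it is positive and differentiable, and let $(s,s')$ be a minimizing pair. The function $x\mapsto|p_x(s)-p_x(s')|$ touches $\Delta_\delta$ from above at this point, so the two have the same gradient. Thus $D_N\Delta_\delta$ has total variation at most $2$. It is carried by at most four beads, whose mutual distances are at most $\Delta_\delta+2K/N$.

Because this measure has mass zero, we may replace $R$ by $R-R(0)$ in \eqref{eq:discrete}. The bound $|R(y)-R(0)|\le C|y|$ then gives
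\[
\Gamma_N(\Delta_\delta)\le C(\Delta_\delta+K/N)\le CK\Delta_\delta\qquad\text{on }\{\Delta_\delta\ge\delta^4\}.
\]
Consequently,
\[
\mc E_N(\varphi_\delta(\Delta_\delta))\le\frac C{|\log\delta|^2}\int_{\{\delta^4\le\Delta_\delta<\delta^2\}}\frac K{\Delta_\delta}\,d\mu_N.
\]
By Lemma~\ref{lem:gap}, each of the $O(|\log\delta|)$ dyadic ranges of $\Delta_\delta$ contributes $O(1)$ to the integral.
\end{proof}

\subsection{Estimates along trajectories}

\begin{proposition}\label{prop:paths}
The laws of $X^N=\iota_Nx^N$ are tight in $C([0,\infty);E)$. For $T\ge0$ and $r>0$,
\begin{align}
\E\sup_{t\le T}K(x^N_t)^r&\le C_r(1+T),\label{eq:supK}\\
\PP\Bigl(\inf_{t\le T}\Delta_\delta(x^N_t)\le\delta^4\Bigr)&\le C\Bigl(\delta^2+\frac T{|\log\delta|}\Bigr)\qquad\text{if }N\ge\delta^{-4}.\label{eq:supgap}
\end{align}
\end{proposition}

\begin{proof}
\emph{1. Tightness.}
Each coordinate $F$ of a centered bead satisfies $\Gamma_N(F)\le C$, because $R$ is bounded. Each value of $\iota_Nx$ is a combination of three beads with bounded coefficients. So \eqref{eq:LZ} gives
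\[
\E\norm{X^N_t-X^N_{t'}}_{L^2(\T)}^p\le C_p|t-t'|^{p/2}.
\]
Choose $\alpha<\alpha_1<\alpha_2<1/2$. For some $\theta\in(0,1)$, mean-zero curves satisfy $\norm Y_{\alpha_1}\le C\norm Y_{L^2}^\theta\norm Y_{\alpha_2}^{1-\theta}$. Stationarity and Lemma~\ref{lem:gibbs} now yield
\[
\E\norm{X^N_t-X^N_{t'}}_{\alpha_1}^p\le C_p|t-t'|^{\theta p/2}.
\]
Let $L$ be the norm of $X^N$ in $C^{\theta/4}([0,1];C^{1,\alpha_1})$. By Kolmogorov's criterion, all moments of $L$ are bounded uniformly in $N$. The embedding $C^{1,\alpha_1}\subset C^{1,\alpha}$ is compact, so tightness follows.

\emph{2. The shortest bond.}
Let $m_*=\min_{t\le1}m(x^N_t)$. If $m_*\le1$, then $m(x^N_t)\le2m_*$ on a set of times of measure at least $(m_*/(1+L))^{4/\theta}$. Hence, for $r>4/\theta$,
\[
m_*^{-(r-4/\theta)}\le1+2^r(1+L)^{4/\theta}\int_0^1m(x^N_t)^{-r}\,dt.
\]
The right side has bounded expectation by Lemma~\ref{lem:gibbs}. This proves \eqref{eq:supK} for $T=1$. The general case follows by summing over unit intervals.

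\emph{3. The gap.}
On the event in \eqref{eq:supgap}, either $\Delta_\delta(x^N_0)<\delta^2$, or $\varphi_\delta(\Delta_\delta(x^N_t))$ moves from $0$ to $1$ by time $T$. The first probability is bounded by Lemma~\ref{lem:gap}. The second is bounded by \eqref{eq:LZ} with $p=2$ and Lemma~\ref{lem:capacity}.
\end{proof}

\section{The continuum limit}\label{sec:limit}

Limits of functions with bounded discrete energy are a priori only weakly differentiable, and only on $\mc O$. We first show that every such function can be approximated by cylinder functions. We then prove the convergence of the forms and of the processes.

\subsection{The domain of the limiting form}

Let $F,G$ be functions on an open set $\mc V\subset E$. We write $\partial_iF=G$ in $\mc V$ if, for $\gamma$-almost every $X$, the function $r\mapsto F(X+rb_i)$ lies in $W^{1,1}_{\rm loc}(\{r:X+rb_i\in\mc V\})$ and has derivative $G(X+rb_i)$. This relation is stable under weak limits:
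\begin{equation}\label{eq:closed}
F_n\rightharpoonup F\text{ and }\partial_iF_n\rightharpoonup G\text{ in }L^2(\mc V,\gamma)\quad\Longrightarrow\quad\partial_iF=G\text{ in }\mc V.
\end{equation}
Indeed, by Mazur's lemma we may assume strong convergence. By Fubini's theorem, a subsequence then converges in $W^{1,2}_{\rm loc}$ on almost every line.

Let $\mc D$ consist of those $F\in L^2(\mu)$ for which there is a measurable $DF:\mc O\to H^{-1}$ with
\[
\partial_iF=\langle DF,b_i\rangle\text{ in }\mc O\text{ for all }i,\qquad\mc E(F):=\int Q_X(DF)\,d\mu<\infty.
\]
This extends \eqref{eq:form}. No condition is imposed at self-contact, so the indicator of a knot type belongs to $\mc D$ and has zero energy.

\begin{proposition}\label{prop:core}
The pair $(\mc E,\mc D)$ is a Dirichlet form, and cylinder functions are dense in $\mc D$ for the norm $(\mc E(F)+\norm F_{L^2(\mu)}^2)^{1/2}$.
\end{proposition}

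\begin{proof}
If $(F_n)$ is Cauchy in this norm, then $(DF_n)$ converges in each $L^2(\mc O_\lambda,\gamma;H^{-1})$, by \eqref{eq:coercive} and Lemma~\ref{lem:gibbs}. Closedness follows from \eqref{eq:closed} and Fatou's lemma. The chain and product rules hold along lines. They give the Markov property and show that bounded functions are dense. It remains to approximate a bounded $F\in\mc D$.

\emph{1. Removal of the contact set.}
Fix $\beta\in(\alpha,1/2)$ and an even integer $p$ with $\beta(p-1)>1+\alpha p$ and $\alpha p>1$. Set
\[
\Phi(X)=\iint\frac{|X'(s)-X'(s')|^p}{d(s,s')^{2+\alpha p}}\,ds\,ds'+\int_\T|X'|^{-p}\,ds.
\]
This is finite almost everywhere. Fractional Sobolev embedding gives $\norm X_\alpha\le C\Phi^{1/p}$. Also $\Phi\ge(2m)^{-p}(m/\norm X_\alpha)^{1/\alpha}$, as in Lemma~\ref{lem:gibbs}. So $K$ is bounded by a constant $k_n$ on $\{\Phi\le2n\}$. Differentiation gives $D\Phi=-G'$, where
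\[
|G(s)|\le C\int_\T\frac{|X'(s)-X'(s')|^{p-1}}{d(s,s')^{2+\alpha p}}\,ds'+C|X'(s)|^{-p-1}\le CK_\beta(X)^{p+1}.
\]
Lemmas~\ref{lem:upper} and~\ref{lem:gibbs} show that $\int Q_X(D\Phi)\,d\mu<\infty$.

As in Lemma~\ref{lem:capacity}, $D\Delta_\delta=e(\delta_s-\delta_{s'})$, where $(s,s')$ is a measurably chosen minimizing pair and $e$ is the direction of its chord. Hence $Q_X(D\Delta_\delta)\le C\Delta_\delta$. The same dyadic sum gives $\mc E(\varphi_\delta(\Delta_\delta))\le C/|\log\delta|$.

Take a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Choose $\delta_n\to0$ with $\delta_n\le\ell(k_n)$, and put
\[
\chi_n=\psi(\Phi/n)\bigl(1-\varphi_{\delta_n}(\Delta_{\delta_n})\bigr).
\]
Then $\chi_n\to1$ in measure and $\mc E(\chi_n)\to0$. Therefore
\[
\mc E(F-\chi_nF)\le2\int(1-\chi_n)^2Q_X(DF)\,d\mu+2\norm F_\infty^2\,\mc E(\chi_n)\longrightarrow0.
\]
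Where $\chi_n\ne0$, \eqref{eq:local} gives $|X|_*\ge\min\{1/(2k_n),\delta_n^4\}$. We may thus assume that $F$ vanishes outside a closed subset of $E$ contained in some $\mc O_\lambda$. Then $\partial_iF=\langle DF,b_i\rangle$ in all of $E$, and $DF\in L^2(\gamma;H^{-1})$.

\emph{2. Finite-dimensional approximation.}
Let $n$ run through the multiples of $6$, so that the projection $\Pi_n$ onto $b_1,\dots,b_n$ is a Fourier partial sum. Set $F_n=\E_\gamma[F\mid\xi_1,\dots,\xi_n]$. By Fubini's theorem,
\[
DF_n=\Pi_n\E_\gamma[DF\mid\xi_1,\dots,\xi_n].
\]
Martingale convergence gives $F_n\to F$ in $L^2(\gamma)$ and $DF_n\to DF$ in $L^2(\gamma;H^{-1})$.

Now fix $\beta'\in(1/q,\alpha)$. By Lemma~\ref{lem:upper} and \eqref{eq:weight},
\[
\rho(X)Q_X(g)\le Cw(X)\norm g_{-1}^2,\qquad w(X)=(1+\norm X_{\beta'})^{r},
\]
for some $r$. Fourier partial sums are uniformly bounded from $C^{0,\alpha}$ to $C^{0,\beta'}$. Hence $F_n$ and $DF_n$ vanish unless $\norm{\Pi_nX}_{\beta'}\le C\lambda$. The remainder $X-\Pi_nX$ is independent of $\Pi_nX$, and its $\norm\cdot_{\beta'}$-norm has uniformly bounded moments. It follows that
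\[
\int w^2\norm{DF_n}_{-1}^2\,d\gamma\le C_\lambda\int\norm{DF_n}_{-1}^2\,d\gamma\le C_\lambda\int\norm{DF}_{-1}^2\,d\gamma.
\]
Since $w$ is bounded on the support of $F$, the Cauchy--Schwarz inequality gives
\[
\mc E(F_n-F)\le C\Bigl(\int w^2\norm{DF_n-DF}_{-1}^2\,d\gamma\Bigr)^{1/2}\Bigl(\int\norm{DF_n-DF}_{-1}^2\,d\gamma\Bigr)^{1/2}\longrightarrow0.
\]
Finally, $F_n$ is a compactly supported $H^1$ function of $(\xi_1,\dots,\xi_n)$, and the conditional expectation of $w$ is locally bounded in these variables. Mollification in $\R^n$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:kernel}
A function $F\in\mc D$ has $\mc E(F)=0$ if and only if it is almost everywhere constant on each knot type.
\end{lemma}

\begin{proof}
A function that is constant on each knot type has $DF=0$. Conversely, let $\mc E(F)=0$, so that $DF=0$ by \eqref{eq:coercive}. Let $\mc B$ be an open ball contained in some $\mc O_\lambda$, and let $\mc T_n=\sigma(\xi_i:i>n)$. When $(\xi_i)_{i>n}$ is fixed, the corresponding slice of $\mc B$ is a convex open subset of $\R^n$. On almost every slice $F$ has zero gradient, so it is constant there. Thus
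\[
F=\frac{\E_\gamma[F\one_{\mc B}\mid\mc T_n]}{\E_\gamma[\one_{\mc B}\mid\mc T_n]}\qquad\text{almost everywhere on }\mc B.
\]
By reverse martingale convergence and the zero--one law, the right side tends to a constant. Overlapping balls give the same constant, because $\gamma$ has full support. Each knot type is connected and is a countable union of such balls, so the claim follows.
\end{proof}

\subsection{Convergence of the forms and the processes}

Define isometries into $L^2(\gamma)$ by
\[
\mc I_NF=\sqrt{\rho_N}\,F\circ\pi_N\quad(F\in L^2(\mu_N)),\qquad\mc IF=\sqrt\rho\,F\quad(F\in L^2(\mu)).
\]
The map $\mc I$ is onto. We give each form the value $+\infty$ outside its domain.

\begin{proposition}[Mosco convergence]\label{prop:mosco}\leavevmode
\begin{enumerate}
\item If $\mc I_NF_N\rightharpoonup\mc IF$ along a subsequence, then $\mc E(F)\le\liminf\mc E_N(F_N)$ along that subsequence.
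\item For every $F\in\mc D$ there are $F_N$ with $\mc I_NF_N\to\mc IF$ and $\mc E_N(F_N)\to\mc E(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. Lower bound.}
We may assume that $\mc E_N(F_N)$ has a finite limit and that $F_N\in C_c^\infty(\Omega_N)$. Put $g_N(X)=D_NF_N(\pi_NX)$. Since $\iota_N$ interpolates the beads,
\[
\partial_i(F_N\circ\pi_N)=\langle g_N,J_Nb_i\rangle,\qquad\mc E_N(F_N)=\int Q_{J_NX}(g_N)\,\rho_N\,d\gamma.
\]
Fix $\lambda$. For large $N$, \eqref{eq:interp} shows that $J_N$ maps $\mc O_\lambda$ into $\mc O_{C\lambda}$. By \eqref{eq:coercive} and Lemma~\ref{lem:gibbs}, $g_N$ is bounded in $L^2(\mc O_\lambda,\gamma;H^{-1})$, and $F_N\circ\pi_N\rightharpoonup F$ in $L^2(\mc O_\lambda,\gamma)$.

Along a diagonal subsequence, $g_N\rightharpoonup g$ on every $\mc O_\lambda$. Since $J_Nb_i\to b_i$ in $C^1$, \eqref{eq:closed} gives $\partial_iF=\langle g,b_i\rangle$ in $\mc O$. The forms are nonnegative, so
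\[
\mc E_N(F_N)\ge\int_{\mc O_\lambda}\langle2g_N-g,A_{J_NX}\,g\rangle\,\rho_N\,d\gamma.
\]
Proposition~\ref{prop:mobility} and dominated convergence give $\rho_NA_{J_NX}\,g\to\rho A_Xg$ in $L^2(\mc O_\lambda,\gamma;\dot H^1)$. The right side therefore tends to $\int_{\mc O_\lambda}Q_X(g)\,d\mu$. Letting $\lambda\to\infty$ shows that $F\in\mc D$ and proves (1).

\emph{2. Recovery sequence.}
By Proposition~\ref{prop:core} and a diagonal argument, it suffices to treat a cylinder function $F$. Set $F_N=F\circ\iota_N$. Then $\mc I_NF_N\to\mc IF$ by dominated convergence. For continuous $h$,
\[
\langle D_NF_N(\pi_NX),h\rangle=\bigl\langle DF(J_NX),\iota_N(h(s_j))_j\bigr\rangle.
\]
The interpolants on the right are bounded by $C\norm h_\infty$ and converge uniformly to $h$. So the measures $D_NF_N(\pi_NX)$ have uniformly bounded total variation and converge weakly to $DF(X)\,ds$. As $R$ is bounded and continuous, $\Gamma_N(F_N)(\pi_NX)\to Q_X(DF)$ boundedly. Integration against $\rho_N\gamma$ proves (2).
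\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The first assertion is Proposition~\ref{prop:core}. Let $\mc L_N$ and $\mc L$ be the generators of $\mc E_N$ and $\mc E$, and let $T^N_t$ be the semigroup of $x^N$.

\emph{Resolvents and semigroups.}
For $f\in L^2(\gamma)$, the function $F_N=(1-\mc L_N)^{-1}\mc I_N^*f$ minimizes
\[
\mc E_N(F)+\norm{\mc I_NF}_{L^2(\gamma)}^2-2(\mc I_NF,f)_{L^2(\gamma)}.
\]
The sequence $\mc I_NF_N$ is bounded. By Proposition~\ref{prop:mosco}, each weak limit is $\mc I(1-\mc L)^{-1}\mc I^*f$, and the minimum values converge. The first two terms are separately lower semicontinuous, so the norms converge too. Hence
\[
\mc I_N(1-\mc L_N)^{-1}\mc I_N^*\longrightarrow\mc I(1-\mc L)^{-1}\mc I^*\qquad\text{strongly}.
\]
These operators are self-adjoint with spectrum in $[0,1]$. For $t>0$, apply to them the continuous function $b\mapsto e^{-t(1/b-1)}$, extended by zero at $b=0$. This gives $\mc I_NT^N_t\mc I_N^*\to\mc IT_t\mc I^*$ strongly.

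\emph{Finite-dimensional distributions.}
For $f\in C_b(E)$, multiplication by $f\circ J_N$ converges strongly on $L^2(\gamma)$ to multiplication by $f$. Also $\mc I_N1\to\mc I1$. Thus, for $t_0<\dots<t_k$,
\[
\E\prod_{l=0}^kf_l(X^N_{t_l})\longrightarrow\int f_0\,T_{t_1-t_0}\bigl(f_1\cdots T_{t_k-t_{k-1}}f_k\bigr)\,d\mu.
\]
Together with the tightness in Proposition~\ref{prop:paths}, this proves the theorem.
\end{proof}

\section{Knot conservation and crossing times}\label{sec:topology}

The absence of crossings follows from the estimates of Section~\ref{sec:contact}. To show that the finite chain does cross on the scale $\log N$, we construct a velocity field that moves one strand through another at a logarithmic average cost.

\subsection{Absence of early crossings}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
By Skorokhod's theorem we may assume that $X^N\to X$ almost surely in $C([0,T];E)$. The chain $x^N_t$ consists of the nodal values of $X^N_t$. By \eqref{eq:interp}, $m(x^N_t)\to m(X_t)$ and $\Delta_\delta(x^N_t)\to\Delta_\delta(X_t)$ uniformly on $[0,T]$. Fatou's lemma and \eqref{eq:supK} show that, almost surely, $X_t$ is immersed for all $t\le T$. Likewise, \eqref{eq:supgap} gives
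\[
\PP\Bigl(\inf_{t\le T}\Delta_\delta(X_t)=0\Bigr)\le C\Bigl(\delta^2+\frac T{|\log\delta|}\Bigr).
\]
As $\delta\downarrow0$, these events increase while the bound tends to zero. So all of them are null. Thus $X_t\in\mc O$ for every $t\le T$. Since the path and the function $|\cdot|_*$ are continuous, the infimum of $|X_t|_*$ is positive and the path stays in one knot type.

Knot types are nonempty open sets, so they have positive measure. By the spectral theorem, $T_tF$ converges to the orthogonal projection of $F$ onto $\{\mc E=0\}$. Lemma~\ref{lem:kernel} identifies this projection with the right side of \eqref{eq:ergodic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}(1)]
It suffices to consider large $N$. Take $\delta=N^{-1/4}$. If $K(x)\le N^{\alpha/16}$, then $\ell(K)\ge cN^{-1/8}\ge\delta$. If in addition $\Delta_\delta(x)>0$, then \eqref{eq:local} shows that $p_x$ is injective. Hence
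\[
\PP(\tau_N\le T)\le\PP\Bigl(\sup_{t\le T}K(x^N_t)>N^{\alpha/16}\Bigr)+\PP\Bigl(\inf_{t\le T}\Delta_\delta(x^N_t)\le\delta^4\Bigr).
\]
The claim follows from \eqref{eq:supK} with $r=8/\alpha$ and from \eqref{eq:supgap}.
\end{proof}

\subsection{Crossing on the logarithmic scale}

Let $\Sigma_N\subset\Omega_N$ be the open set of chains whose polygon is injective.

\begin{lemma}\label{lem:poincare}
Every knot type $\mc K$ contains a nonempty open set $\mc U$ such that, for all large $N$ and all $F\in C_c^\infty(\Sigma_N)$,
\[
\int_{\mc U}|F\circ\pi_N|\,d\gamma\le C_{\mc K}\bigl(\mc E_N(F)\log N\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\mc K$.

\emph{Step 1. A reference crossing.}
Insert a small planar curl into a straight portion of a smooth representative of $\mc K$. This gives a smooth immersed curve $X_*$ in the closure of $\mc K$ with exactly one double point, $X_*(t_1)=X_*(t_2)$. We arrange that $X_*'$ is a constant positive multiple of $e_l$ on an arc $\Lambda_l$ around $t_l$, for $l=1,2$, where $e_1,e_2,e_3$ is an orthonormal frame. Choose $r_0>0$ so that only these two arcs meet the closed ball of radius $4r_0$ about the double point.

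Let $h:\T\to\R^3$ be smooth, equal to $e_3$ near $\Lambda_1$ and to $0$ near $\Lambda_2$. Let $h^N\in V_N$ be the chain $(h(s_j))_j$ minus its mean. For a sufficiently small $\eta\ll r_0$, consider the convex set
\[
\mc N=\{x\in V_N:\ \norm x_\alpha<\norm{X_*}_\alpha+1,\ \norm{p_x-X_*}_{W^{1,\infty}}<\eta\}.
\]
On $\mc N$ we have $K\le C$, and hence $\gamma_N\le C\mu_N$.

For $x\in\mc N$, the projections of $p_x(\Lambda_1)$ and $p_x(\Lambda_2)$ along $e_3$ are graphs of small slope over perpendicular axes. They meet exactly once. This defines a point $o\in p_x(\Lambda_2)$ and a height $z=z(x)$ with $o+ze_3\in p_x(\Lambda_1)$. We have
\begin{equation}\label{eq:height}
|z(x)|\le C\norm{p_x-X_*}_\infty,\qquad z(x+rh^N)=z(x)+r
\end{equation}
whenever both chains lie in $\mc N$. Chains with $z=0$ do not belong to $\Sigma_N$. On each line parallel to $h^N$, the conditional density of $r$ under $\gamma_N$ is at most $(h^N,h^N)_N^{1/2}\le C$. Therefore
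\begin{equation}\label{eq:smallheight}
\gamma_N(\mc N\cap\{|z|<\eps\})\le C\eps,\qquad\eps>0.
\end{equation}

\emph{Step 2. The cost of moving one strand.}
Let $d_x$ be the smallest distance between two beads. We claim that, almost everywhere on $\mc N$,
\begin{equation}\label{eq:cost}
|\nabla F\cdot h^N|^2\le C\varpi\,\Gamma_N(F),\qquad\varpi=\min\Bigl\{\frac1{|z|},\frac N{d_x}\Bigr\}.
\end{equation}
By Lemma~\ref{lem:compare}, it suffices to find a divergence-free $u$ with $u(x_j)=h(s_j)$ for all $j$ and $\norm{\nabla^2u}_{L^2}^2\le C\varpi$.

To obtain the bound $CN/d_x$, cut off the potential $\frac12h(s_j)\times(y-x_j)$ at scale $d_x/4$ about $x_j$, take its curl, and sum over $j$.

To obtain the bound $C/|z|$, consider the two cones in $\R^3\times\R$
\[
\mc C_1=\{(y,z):|y_2|+|y_3-z|\le|y_1|/2\},\qquad\mc C_2=\{(y,z):|y_1|+|y_3|\le|y_2|/2\}.
\]
They meet only at the origin, and $(x_j-o,z)\in\mc C_l$ whenever $s_j\in\Lambda_l$. Choose $\chi\in C^\infty(\R^4\setminus\{0\})$, homogeneous of degree zero, equal to $1$ near $\mc C_1\setminus\{0\}$ and to $0$ near $\mc C_2\setminus\{0\}$. Choose $\zeta\in C_c^\infty(B_{2r_0})$ equal to $1$ on $B_{r_0}$, and set
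\[
u_1(o+y)=\curl_y\bigl[\tfrac12\zeta(y)\chi(y,z)\,e_3\times y\bigr].
\]
Then $u_1(x_j)=h(s_j)$ whenever $|x_j-o|<r_0$. Moreover, $|\nabla^ku_1(o+y)|\le C(|y|+|z|)^{-k}$ for $k\le2$. Hence $\norm{\nabla^2u_1}_{L^2}^2\le C/|z|$.

To correct the remaining beads, put $Y=\iota_Nx$ and
\[
\tilde h=\bigl(1-\zeta(4(Y-o))\bigr)(h-u_1\circ Y).
\]
This function is bounded in $H^1$ uniformly in $x$ and $N$, and $\tilde h(s_j)=h(s_j)-u_1(x_j)$ for every $j$. Its support stays a fixed distance from $t_1$ and $t_2$. For $s$ in that region, $X_*$ satisfies \eqref{eq:separation} with a fixed $\lambda$. So does $Y$, after doubling $\lambda$, because $\norm{Y-X_*}_{C^1}\le C\eta$ for large $N$. Lemma~\ref{lem:extension} gives a divergence-free $u_2$ with $u_2\circ Y=\tilde h$ and $\norm{u_2}_{H^2}\le C$. The field $u=u_1+u_2$ proves \eqref{eq:cost}.

\emph{Step 3. The average cost.}
By \eqref{eq:variance},
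\[
\int d_x^{-2}\,d\gamma_N\le\sum_{i\ne j}\int|x_i-x_j|^{-2}\,d\gamma_N\le CN^4.
\]
We split $\mc N$ at $|z|=N^{-6}$ and use \eqref{eq:smallheight} on both parts:
\begin{equation}\label{eq:average}
\int_{\mc N}\varpi\,d\gamma_N\le\int_{\mc N\cap\{|z|\ge N^{-6}\}}\frac{d\gamma_N}{|z|}+N(CN^{-6})^{1/2}(CN^4)^{1/2}\le C\log N.
\end{equation}

\emph{Step 4. Integration up to the crossing.}
Let $\mc U=\{X\in\mc K:\norm{X-X_*}_\alpha<\eta'\}$ with $\eta'\ll\eta$. For $X\in\mc U$ and large $N$, the segment from $x=\pi_NX$ to $x-z(x)h^N$ lies in $\mc N$. By \eqref{eq:height}, $F$ vanishes at its far end. Thus
\[
|F(x)|\le\int_{-1}^1\bigl(\one_{\mc N}|\nabla F\cdot h^N|\bigr)(x-rh^N)\,dr.
\]
Summation by parts gives $|(x,h^N)_N|\le C\norm h_{C^3}\max_j|v_j|\le C$ on $\mc N$. So for $|r|\le1$, the translate of $\gamma_N$ by $rh^N$ has bounded density with respect to $\gamma_N$ on $\mc N$. Using \eqref{eq:cost}, we obtain
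\[
\int_{\mc U}|F\circ\pi_N|\,d\gamma\le C\int_{\mc N}|\nabla F\cdot h^N|\,d\gamma_N\le C\Bigl(\int_{\mc N}\varpi\,d\gamma_N\Bigr)^{1/2}\mc E_N(F)^{1/2}.
\]
Estimate \eqref{eq:average} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}(2)]
Fix $t>0$, and set
\[
\kappa_N=\frac1{t\log N},\qquad F_N(x)=1-\E_xe^{-\kappa_N\tau_N}.
\]
Then $F_N/\kappa_N$ is the $\kappa_N$-resolvent, applied to $1$, of the process killed on leaving $\Sigma_N$. The Dirichlet form of the killed process is the closure of $(\mc E_N,C_c^\infty(\Sigma_N))$ \cite[Theorems~4.4.2 and~4.4.3]{FOT}. Hence Lemma~\ref{lem:poincare} applies to $F_N$ by density, and
\[
\mc E_N(F_N)+\kappa_N\int F_N^2\,d\mu_N=\kappa_N\int F_N\,d\mu_N\le\kappa_N.
\]

Choose a subsequence along which $\int F_N\,d\mu_N$ tends to its upper limit and $\mc I_NF_N\rightharpoonup\mc IF$. Then $0\le F\le1$ and $\int F_N\,d\mu_N\to\int F\,d\mu$. Since $\kappa_N\to0$, Proposition~\ref{prop:mosco} gives $\mc E(F)=0$. By Lemma~\ref{lem:kernel}, $F$ equals a constant $F_{\mc K}$ on each knot type. The densities are bounded, so Lemma~\ref{lem:poincare} gives
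\[
F_{\mc K}\,\mu(\mc U)=\lim\int_{\mc U}(F_N\circ\pi_N)\sqrt{\rho_N\rho}\,d\gamma\le C_{\mc K}\,t^{-1/2}.
\]
Absorbing $\mu(\mc U)$ into $C_{\mc K}$, we conclude that
\[
(1-e^{-1})\limsup_{N\to\infty}\PP(\tau_N>t\log N)\le\int F\,d\mu\le\sum_{\mc K}\mu(\mc K)\min\{1,C_{\mc K}t^{-1/2}\}.
\]
By dominated convergence, the sum tends to zero as $t\to\infty$.
\end{proof}

\appendix

\section{Proofs of the auxiliary mobility estimates}\label{app}

\subsection{The upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Write $g=-G'$. By a partition of unity, $G$ is a sum of at most $CK_\beta^{2/\beta}$ pieces, each supported in an arc of length $(2K_\beta^2)^{-1/\beta}$ and of $L^2$ norm at most $\norm G_{L^2}$. Since $(Q^0_X)^{1/2}$ is a seminorm, it suffices to prove $Q^0_X(-G')\le CK_\beta^3\norm G_{L^2}^2$ for one such piece.

On such an arc, set $y=X(s)-X(s')$ and $w=y/(s-s')$. Then $|w|\ge1/(2K_\beta)$. The derivative $DS$ is homogeneous of degree zero, so $D^2S(y)[w,\cdot]=0$. Therefore
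\[
k(s,s'):=D^2S(y)[X'(s),X'(s')]=D^2S(y)[X'(s)-w,X'(s')-w].
\]
As $|D^2S(y)|\le C/|y|$, this gives $|k(s,s')|\le CK_\beta^3|s-s'|^{2\beta-1}$.

The function $s'\mapsto DS(y)[X'(s)]$ has derivative $-k$ away from $s'=s$. By Euler's identity, it jumps there from $S(X'(s))$ to $-S(X'(s))$. Integrating by parts in $s$ and then in $s'$, we find
\[
Q^0_X(-G')=2\int G\cdot S(X')G\,ds+\iint G(s)\cdot k(s,s')G(s')\,ds\,ds'.
\]
The first term is at most $CK_\beta\norm G_{L^2}^2$. Schur's test bounds the second by $CK_\beta^3\norm G_{L^2}^2$.
\end{proof}

Combining this lemma with \eqref{eq:duality} and the embedding $H^2(\R^3)\subset C_b(\R^3)$ gives the trace estimate
\begin{equation}\label{eq:trace}
\norm{u\circ X}_{H^1}\le C_\lambda\norm u_{H^2}\qquad\text{if }K(X)\le\lambda\text{ and }\operatorname{div}u=0.
\end{equation}

\subsection{Divergence-free extension}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
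\emph{Reduction to a graph.}
Let $\ell=\ell(\lambda)$ and $r=\ell/(100\lambda)$. By a partition of unity, we may assume that $h$ is supported within distance $r/\lambda$ of a point $\bar s\in\operatorname{supp}h$. Choose coordinates $y=(y_1,y')$ with $X(\bar s)=0$ and $X'(\bar s)$ along the first axis.

The arc $d(s,\bar s)\le\ell$ is a graph $y'=Y(y_1)$ of slope at most $1$, over an interval containing $|y_1|\le50r$. By \eqref{eq:separation}, the rest of the curve avoids the ball of radius $100r$. Extend $Y$ to a $1$-Lipschitz function on $\R$. We regard $h=(h_1,h_2,h_3)$ as a function of $y_1$, supported in $|y_1|\le r$.

\emph{A field at each scale.}
Let $\vartheta_\eps$ be a nonnegative even mollifier supported in $[-\eps,\eps]$, and let $\eps_n=2^{-n}r$. Define
\[
h^0=\vartheta_{\eps_0}*h,\qquad h^n=(\vartheta_{\eps_n}-\vartheta_{\eps_{n-1}})*h\quad(n\ge1),\qquad c_n=\sum_{l=0}^4\eps_n^{l-1}\norm{\partial^lh^n}_{L^2}.
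\]
For $n\ge1$, the multiplier defining $h^n$ is $O(\min\{|\eps_nk|^2,|\eps_nk|^{-10}\})$ at frequency $k$. Plancherel's theorem gives $\sum_nc_n^2\le C_\lambda\norm h_{H^1}^2$.

Put $Y^n=(Y^n_2,Y^n_3)=\vartheta_{\eps_n}*Y$ and $w=(w_2,w_3)=y'-Y^n(y_1)$. Take $\zeta\in C_c^\infty(B_3)$ on $\R^2$, equal to $1$ on $B_2$, and set
\[
u^n=\curl\bigl[\zeta(w/\eps_n)\Psi^n\bigr],\qquad\Psi^n=\Bigl(\bigl(h^n_2-h^n_1(Y^n_2)'\bigr)w_3-h^n_3w_2,\ 0,\ h^n_1w_2\Bigr).
\]
On the graph we have $|w|\le\eps_n$, so the cutoff equals one nearby. A direct computation there gives
\begin{equation}\label{eq:curl}
u^n=\bigl(h^n_1,\ h^n_2-(h^n_1)'w_2,\ h^n_3\bigr).
\end{equation}

\emph{Summation.}
We have $|\partial^lY^n|\le C\eps_n^{1-l}$ for $l\ge1$, and the support of $u^n$ has cross sections of area $O(\eps_n^2)$. Hence
\[
\norm{\nabla^ku^n}_{L^2}\le C\eps_n^{2-k}c_n,\qquad0\le k\le3.
\]
For $n\le n'$, one integration by parts gives
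\[
|(\nabla^2u^n,\nabla^2u^{n'})_{L^2}|\le C\norm{\nabla^3u^n}_{L^2}\norm{\nabla u^{n'}}_{L^2}\le C2^{n-n'}c_nc_{n'}.
\]
So $\mc Sh=\sum_nu^n$ converges in $H^2$ and uniformly. It is divergence free, and $\norm{\mc Sh}_{H^2}\le C_\lambda\norm h_{H^1}$. By \eqref{eq:curl}, its first component equals $h_1$ on the graph. If $h_1=0$, then $\mc Sh=h$ on the graph.

\emph{Correction.}
The error $\tilde h=h-(\mc Sh)\circ X$ has zero first component and is supported in $|y_1|\le2r$. By \eqref{eq:trace}, $\norm{\tilde h}_{H^1}\le C_\lambda\norm h_{H^1}$. Thus $u=\mc Sh+\mc S\tilde h$ equals $h$ on the graph and satisfies the required bound. Both terms are supported in the ball of radius $10r$, so $u$ vanishes on the rest of the curve.
\end{proof}

\end{document}
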